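\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\supp}{\operatorname{supp}}

\title[From nonlocal to local Cauchy data]{A short proof of the nonlocal-to-local reduction in the Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghosh and Uhlmann showed that partial exterior Cauchy data for a fractional power of a second order elliptic operator determine the boundary Cauchy data of the operator itself. We give a short proof that covers every dimension $n\geq2$, bounded measurable leading coefficients, and lower order terms. Inserting a cosine into the resolvent formula for the fractional power produces an ordinary harmonic function of $n+1$ variables. Its analyticity replaces the kernel estimates and unique continuation theorems of the earlier proofs, and no density argument is needed. An example shows that connectedness of the exterior, which the original proof uses tacitly, cannot be dropped.
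\end{abstract}

\maketitle

\section{Introduction and Statement of the Results}

The Calder\'on problem \cite{Cal} asks whether the conductivity $\gamma$ of a body $\Omega\subset\R^n$ is determined by the boundary voltages and currents of the solutions of $\nabla\cdot\gamma\nabla v=0$. Its fractional version was introduced in \cite{GSU} for the operator $(-\Delta)^a+q$. There the measurements are made on open subsets of the exterior $\Omega_e=\R^n\setminus\overline\Omega$. Ghosh and Uhlmann \cite{GU} proved that, when the unknown coefficients sit inside the fractional power, the exterior measurements determine the boundary measurements. This article gives a simpler proof of their theorem.

Fix $0<a<1$, a bounded open set $\Omega\subset\R^n$ with Lipschitz boundary, and nonempty open sets $W,\widetilde W\subset\Omega_e$. The operators under study are
\begin{equation}\label{eq:L}
\cL v=-\nabla\cdot(A\nabla v)-\mathrm{i}\big(\nabla\cdot(bv)+b\cdot\nabla v\big)+cv\quad\text{in }\R^n.
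\end{equation}
We call $\cL$ \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(i)] The matrix $A$ is real, symmetric, bounded, measurable and uniformly elliptic, $b\in W^{1,\infty}(\R^n;\R^n)$, and $c\in L^\infty(\R^n;\R)$.
\item[(ii)] In $\Omega_e$ we have $A=I$, $b=0$ and $c=0$.
\item[(iii)] The self-adjoint realization of $\cL$ in $L^2(\R^n)$ is positive definite, that is, $\cL\geq0$ and $\ker\cL=\{0\}$.
\end{enumerate}
The power $\cL^a$ is defined by the spectral theorem.

\medskip
\noindent\textbf{Nonlocal Cauchy data.}
For $f\in H^a(\R^n)$, let $Pf$ be the unique solution $u\in H^a(\R^n)$ of
\begin{equation}\label{eq:nonlocal}
\cL^au=0\ \text{ in }\Omega,\qquad u=f\ \text{ in }\Omega_e
\end{equation}
(see Lemma \ref{lem:dirichlet}). As in \cite[Section 2]{GU}, the partial exterior data are
\[
\cC_{(W,\widetilde W)}=\big\{\big(Pf|_W,\ \cL^aPf|_{\widetilde W}\big):\ f\in\widetilde H^a(W)\big\}.
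\]

\medskip
\noindent\textbf{Local Cauchy data.}
With $\partial_\nu$ denoting the conormal derivative, the boundary data are
\[
\cC_{\partial\Omega}=\big\{\big(v|_{\partial\Omega},\ \partial_\nu v|_{\partial\Omega}\big):\ v\in H^1(\Omega),\ \cL v=0\text{ in }\Omega\big\}.
\]

\begin{Theorem}[{\cite[Theorem 1.1]{GU}}]\label{thm:main}
Let $n\geq2$, let $\Omega_e$ be connected, and let $\cL_1,\cL_2$ be admissible. If $\cC^{(1)}_{(W,\widetilde W)}=\cC^{(2)}_{(W,\widetilde W)}$, then $\cC^{(1)}_{\partial\Omega}=\cC^{(2)}_{\partial\Omega}$.
\end{Theorem}

The statement in \cite{GU} asks only that $\Omega$ be bounded and open, but two further conditions are implicit there. Some regularity of $\partial\Omega$ is needed to define $\cC_{\partial\Omega}$ as a subset of $H^{1/2}(\partial\Omega)\times H^{-1/2}(\partial\Omega)$, and we take the usual Lipschitz condition. Connectedness of $\Omega_e$ is used there for unique continuation, and we show in Section \ref{sec:gauge} that the theorem is false without it. We do not need the assumption $\Dom(\cL)=H^2(\R^n)$ made in \cite{GU}. The sets $W$ and $\widetilde W$ are arbitrary and may be disjoint.

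\subsection{Corollaries of Theorem \ref{thm:main}}
Every uniqueness result for the local problem passes to the nonlocal one. For example, on a smooth domain with connected exterior, $\cC_{(W,\widetilde W)}$ determines $\gamma$ in $\cL=-\nabla\cdot\gamma\nabla$ when $n=2$ and $\gamma$ is a bounded measurable scalar \cite{AP}, and when $n\geq3$ and $\gamma$ is a scalar that is smooth on $\overline\Omega$ \cite{SU}. Consequences for anisotropic and lower order coefficients are discussed in \cite[Section 1.1]{GU}.

\subsection{Earlier work and the present method}
The proof in \cite{GU} compares two heat evolutions by means of Gaussian kernel bounds, a moment argument and parabolic unique continuation. It then forms the local solutions $\cL^{a-1}Pf$ and proves that they are dense, using two Hahn--Banach arguments and further unique continuation. Covi, Ghosh, R\"uland and Uhlmann \cite{CGRU} gave a second proof, for $n\geq3$ and $A\in C^2$, through the Caffarelli--Silvestre extension. It requires decay estimates for the extension and again a density theorem. Baers and R\"uland \cite{BR} made that proof quantitative. For smooth metrics, \cite{FGKRSU} recovers the exterior heat kernel, and then the metric, with the help of Vishik--Eskin boundary estimates.

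Our proof applies one comparison principle (Proposition \ref{prop:compare}) twice, with a transposition in between, and so recovers the resolvent of $\cL$ in the exterior. This scheme is due to Feizmohammadi, Krupchyk and Uhlmann \cite{FKU}, who use it for fractional Schr\"odinger operators on smooth closed manifolds and announce a Euclidean sequel. We adapt it to the exterior problem by transposing the operator $\cL^aP$.

The main simplification is in the proof of the comparison principle. The versions in \cite{GU,FGKU,FKU}, and the related resolvent characterization of Lin and Liu \cite{LL}, first establish an exponential off-diagonal estimate and then solve a moment problem. We avoid both steps. Balakrishnan's formula \cite{Bal} writes the difference of the two fractional powers as $\int_0^\infty\lambda^{a-1}w_\lambda\,d\lambda$, where $\Delta w_\lambda=\lambda w_\lambda$ in $\Omega_e$. Hence
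\[
U(x,t)=\int_0^\infty\lambda^{a-1}\cos(t\sqrt\lambda)\,w_\lambda(x)\,d\lambda
\]
is harmonic in $\Omega_e\times\R$, whatever the value of $a$. It has zero Cauchy data on the measurement set, so it vanishes, and Fourier inversion gives $w_\lambda=0$. Adding a variable to obtain an elliptic equation is an old device; see for instance \cite{LR,CS}. Short proofs of antilocality for the power $1/2$ go back to \cite{Mas}. We are not aware of an earlier use of the function $U$.

Section \ref{sec:framework} sets up the operators and their Dirichlet problems. Section \ref{sec:inverse} contains the proof of Theorem \ref{thm:main}, which uses no result from the literature on fractional equations. Section \ref{sec:gauge} gives the example with a disconnected exterior.

\section{Functional framework}\label{sec:framework}

Throughout this section $\cL$ is admissible.

\subsection{Sobolev spaces}
We write $H^s=H^s(\R^n)$, and $\widetilde H^s(V)$ for the closure of $C_c^\infty(V)$ in $H^s$. The $L^2$ norm is $\|\cdot\|$. The bracket $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product, linear in the first entry, and also its extension to dual pairs. Since $\partial\Omega$ is Lipschitz, it has measure zero, every function in $H^1(\Omega)$ extends to $H^1$, and by \cite[Theorem 3.29]{McL}
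\begin{equation}\label{eq:support}
\widetilde H^s(\Omega)=\{u\in H^s:\ u=0\text{ in }\Omega_e\}.
\end{equation}

\subsection{Spectral theory and the fractional operator}
For an open set $V$ put
\[
B_V(v,w)=\int_V\big(A\nabla v\cdot\nabla\overline w+\mathrm{i}\,v\,b\cdot\nabla\overline w-\mathrm{i}\,\overline w\,b\cdot\nabla v+c\,v\overline w\big)\,dx .
\]
Then $\cL$ is the self-adjoint operator of the closed form $B_{\R^n}$ on $H^1$, so $\Dom(\cL^{1/2})=H^1$. Interpolation with $L^2$ \cite[Chapter 1]{LM} gives
\begin{equation}\label{eq:norm}
\Dom(\cL^{s/2})=H^s,\qquad \|u\|_{H^s}\simeq\|u\|+\|\cL^{s/2}u\|,\qquad 0<s\leq1.
\end{equation}
Thus $\langle\cL^su,w\rangle=\langle\cL^{s/2}u,\cL^{s/2}w\rangle$ extends $\cL^s$ to a bounded Hermitian operator $H^s\to H^{-s}$. For $\kappa>0$, the operator $\cL+\kappa:H^1\to H^{-1}$ is an isomorphism with Hermitian inverse.

If $\varphi\in C_c^\infty(\Omega_e)$, then $\cL\varphi=-\Delta\varphi\in C_c^\infty(\Omega_e)$, so $\varphi$ lies in the domain of every power of $\cL$. Let $E$ be the spectral measure of $\cL$, let $h\in L^2$, and let $F$ be a real Borel function of polynomial growth on $[0,\infty)$. Then $F(\cL)h$ is defined as a distribution in $\Omega_e$ by
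\begin{equation}\label{eq:calculus}
\langle F(\cL)h,\varphi\rangle=\langle h,F(\cL)\varphi\rangle=\int_{[0,\infty)}F(\tau)\,\langle E(d\tau)h,\varphi\rangle .
\end{equation}
For $F(\tau)=\tau^a$ and $h\in H^a$, this agrees with the definition above.

\subsection{Dirichlet problems}
One lemma covers both the nonlocal and the local equation.

\begin{Lemma}\label{lem:dirichlet}
Let $0<s\leq1$, $\kappa\geq0$ and $f\in H^s$. There is a unique $u_\kappa\in f+\widetilde H^s(\Omega)$ with $(\cL^s+\kappa)u_\kappa=0$ in $\Omega$. Moreover, $u_\kappa\to u_0$ in $H^s$ as $\kappa\to0$.
\end{Lemma}

\begin{proof}
We have $\|u\|_{H^s}\leq C\|\cL^{s/2}u\|$ on $\widetilde H^s(\Omega)$. Otherwise there are unit vectors $z_j\in\widetilde H^s(\Omega)$ with $\|\cL^{s/2}z_j\|\to0$. A subsequence converges in $L^2$ by Rellich's theorem, hence in $H^s$ by \eqref{eq:norm}, and its limit is a nonzero element of $\ker\cL$, contrary to (iii). The Lax--Milgram lemma now gives existence and uniqueness. Testing the equation $(\cL^s+\kappa)(u_\kappa-u_0)=-\kappa u_0$ in $\Omega$ with $u_\kappa-u_0$ gives $\|u_\kappa-u_0\|_{H^s}\leq C^2\kappa\|u_0\|$.
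\end{proof}

The case $s=a$, $\kappa=0$ defines the operator $P$ of \eqref{eq:nonlocal}. Since $\cL^aPf$ annihilates $\widetilde H^a(\Omega)$, and likewise $\cL^aPw$, we have
\begin{equation}\label{eq:symmetry}
\langle\cL^aPf,w\rangle=\langle\cL^aPf,Pw\rangle=\langle f,\cL^aPw\rangle,\qquad f,w\in H^a .
\end{equation}

If $v\in H^1(\Omega)$ solves $\cL v=0$ in $\Omega$, its conormal derivative is defined by
\begin{equation}\label{eq:conormal}
\langle\partial_\nu v,w|_{\partial\Omega}\rangle=B_\Omega(v,w),\qquad w\in H^1 .
\end{equation}
This is the weak form of $\nu\cdot A\nabla v$, because $b=0$ on $\partial\Omega$.

\section{Inverse problems}\label{sec:inverse}

Let $\cL_1,\cL_2$ be admissible. An index $l=1,2$ marks the objects attached to $\cL_l$.

\subsection{Nonlocal inverse problem}
We begin with the comparison principle.

\begin{Proposition}\label{prop:compare}
Let $O\subset G\subset\Omega_e$ be nonempty open sets with $G$ connected, and let $\kappa>0$. Suppose that $h_1,h_2\in H^a$ satisfy
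\[
(\kappa-\Delta)(h_1-h_2)=0\ \text{ in }G,\qquad \cL_1^ah_1=\cL_2^ah_2\ \text{ in }O .
\]
Then $F(\cL_1)h_1=F(\cL_2)h_2$ in $G$ for every real Borel function $F$ of polynomial growth.
\end{Proposition}

\begin{proof}
Write $[F]$ for the distribution $F(\cL_1)h_1-F(\cL_2)h_2$ in $G$. By \eqref{eq:calculus}, for $\varphi\in C_c^\infty(G)$,
\[
\langle[F],\varphi\rangle=\int F\,d\mu_\varphi,\qquad \mu_\varphi=\langle E_1(\cdot)h_1-E_2(\cdot)h_2,\varphi\rangle,
\]
and the complex measure $\mu_\varphi$ has finite absolute moments of all orders. Since $\cL_l\varphi=-\Delta\varphi$, we have the rule $-\Delta[F]=[\tau F]$. The hypotheses say that $[\tau+\kappa]=0$ in $G$ and $[\tau^a]=0$ in $O$. For $\lambda>0$ set
\[
w_\lambda=\Big[\frac{\tau(\tau+\kappa)}{\tau+\lambda}\Big],\qquad\text{so that}\qquad(\lambda-\Delta)w_\lambda=-\Delta[\tau+\kappa]=0\ \text{ in }G .
\]
The function $\lambda\mapsto\langle w_\lambda,\varphi\rangle$ is continuous, and the inequality $\frac{\tau}{\tau+\lambda}\leq\frac{1+\tau}{1+\lambda}$ gives
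\[
|\langle w_\lambda,\varphi\rangle|\leq\frac{\|h_1\|+\|h_2\|}{1+\lambda}\,\|(1-\Delta)(\kappa-\Delta)\varphi\| .
\]
As $0<a<1$, the integral
\begin{equation}\label{eq:U}
U(\cdot,t)=\int_0^\infty\lambda^{a-1}\cos(t\sqrt\lambda)\,w_\lambda\,d\lambda,\qquad t\in\R,
\end{equation}
therefore converges absolutely against test functions. It defines a continuous family of distributions in $G$, and hence a distribution in $G\times\R$. The operator $\Delta_x+\partial_t^2$ annihilates each $\cos(t\sqrt\lambda)w_\lambda(x)$, so by Fubini's theorem it annihilates $U$. By Weyl's lemma, $U$ is a harmonic function on $G\times\R$, and in particular it is real analytic.

By scaling, $\int_0^\infty\lambda^{a-1}\frac{\tau}{\tau+\lambda}\,d\lambda=C_a\tau^a$ with $C_a>0$. Thus
\[
U(\cdot,0)=C_a[(\tau+\kappa)\tau^a]=C_a(\kappa-\Delta)[\tau^a]=0\quad\text{in }O .
\]
Since $U$ is even in $t$ and $\partial_t^{2k}U=(-\Delta_x)^kU$, all derivatives of $U$ vanish on $O\times\{0\}$. Hence $U=0$ on the connected set $G\times\R$.

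Substituting $\lambda=\rho^2$ in \eqref{eq:U} shows that $t\mapsto\langle U(\cdot,t),\varphi\rangle$ is the Fourier transform of the even integrable function $|\rho|^{2a-1}\langle w_{\rho^2},\varphi\rangle$. Consequently
\[
\langle w_\lambda,\varphi\rangle=\int\frac{\tau(\tau+\kappa)}{\tau+\lambda}\,d\mu_\varphi(\tau)=0\qquad\text{for all }\lambda>0 .
\]
Differentiating at $\lambda=1$, we see that the finite measure $\tau(\tau+\kappa)\,d\mu_\varphi$ annihilates $(1+\tau)^{-k}$ for every $k\geq1$. By the Stone--Weierstrass theorem it is zero. Also $\mu_\varphi(\{0\})=0$, because $\ker\cL_l=\{0\}$. So $\mu_\varphi=0$.
\end{proof}

From now on we assume the hypotheses of Theorem \ref{thm:main}. An element $f\in\widetilde H^a(W)$ vanishes almost everywhere outside $W$, so it is determined by $P_lf|_W=f|_W$. Equality of the exterior data therefore gives
\begin{equation}\label{eq:data}
\cL_1^aP_1f=\cL_2^aP_2f\ \text{ in }\widetilde W\qquad\text{for all }f\in C_c^\infty(W).
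\end{equation}

\begin{Proposition}\label{prop:resolvent}
Let $\kappa>0$ and $R_l=(\cL_l+\kappa)^{-1}$. If $g\in H^{-1}$ vanishes in $\Omega$, then $R_1g=R_2g$ in $\Omega_e$.
\end{Proposition}

\begin{proof}
Let $f\in C_c^\infty(W)$. The functions $P_1f$ and $P_2f$ agree in $\Omega_e$ and satisfy \eqref{eq:data}. Apply Proposition \ref{prop:compare} to them with $G=\Omega_e$, $O=\widetilde W$ and $F(\tau)=\tau^a/(\tau+\kappa)$. It shows that
\[
z=R_1\cL_1^aP_1f-R_2\cL_2^aP_2f\in H^1
\]
vanishes in $\Omega_e$. By \eqref{eq:support}, $z\in\widetilde H^1(\Omega)$, so $g$ annihilates $z$. The symmetry of $R_l$ and \eqref{eq:symmetry} give
\[
0=\langle z,g\rangle=\langle f,\ \cL_1^aP_1R_1g-\cL_2^aP_2R_2g\rangle .
\]
Since $f$ is arbitrary, the functions $h_l=P_lR_lg$ satisfy $\cL_1^ah_1=\cL_2^ah_2$ in $W$. In $\Omega_e$ we have $h_l=R_lg$, and hence $(\kappa-\Delta)h_l=g$ for both $l$. Proposition \ref{prop:compare} with $G=\Omega_e$, $O=W$ and $F=1$ now gives $h_1=h_2$ in $\Omega_e$, which is the claim.
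\end{proof}

\subsection{Local inverse problem}
It remains to read off the boundary data from the resolvent.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $v\in H^1$. For $\kappa\geq0$, let $v_{l,\kappa}\in v+\widetilde H^1(\Omega)$ be the solution of $(\cL_l+\kappa)v_{l,\kappa}=0$ in $\Omega$ given by Lemma \ref{lem:dirichlet}.

Let $\kappa>0$. The distribution $g=(\cL_1+\kappa)v_{1,\kappa}\in H^{-1}$ vanishes in $\Omega$, so Proposition \ref{prop:resolvent} gives $R_2g=R_1g=v$ in $\Omega_e$. Also $(\cL_2+\kappa)R_2g=0$ in $\Omega$. By \eqref{eq:support} and uniqueness, $R_2g=v_{2,\kappa}$. That is,
\[
(\cL_1+\kappa)v_{1,\kappa}=(\cL_2+\kappa)v_{2,\kappa}\quad\text{in }H^{-1}(\R^n).
\]
Letting $\kappa\to0$, we obtain $B^{(1)}_{\R^n}(v_{1,0},w)=B^{(2)}_{\R^n}(v_{2,0},w)$ for all $w\in H^1$. On both sides the contribution of $\Omega_e$ is $\int_{\Omega_e}\nabla v\cdot\nabla\overline w\,dx$. Subtracting it and using \eqref{eq:conormal}, we see that $v_{1,0}|_\Omega$ and $v_{2,0}|_\Omega$ have the same conormal derivative. They also have the same trace, namely that of $v$.

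Finally, every $H^1(\Omega)$ solution of the equation for $\cL_l$ has the form $v_{l,0}|_\Omega$, with $v$ any extension of that solution. Hence $\cC^{(1)}_{\partial\Omega}=\cC^{(2)}_{\partial\Omega}$.
\end{proof}

The proof is complete. Two remarks concern variants of the statement.

\begin{Remark}
The argument also gives equality of the boundary Cauchy data of $\cL_1+\kappa$ and $\cL_2+\kappa$ for every $\kappa>0$. If $\Omega$ is an arbitrary bounded open set with connected exterior and \eqref{eq:data} holds, the proof of Proposition \ref{prop:resolvent} still applies to every $g\in C_c^\infty(\Omega_e)$, since then \eqref{eq:support} is not needed.
\end{Remark}

\begin{Remark}
In \cite{GU} the solutions that generate $\cC_{(W,\widetilde W)}$ are also described by the condition $\supp u\subset\overline\Omega\cup\overline W$. For irregular $W$ this may be a larger class, but equality of the resulting data still implies \eqref{eq:data}. Indeed, let $f\in C_c^\infty(W)$ and $u_1=P_1f$, and let $u_2$ be a solution for $\cL_2$ in this class with the same data. Then $u_1=u_2$ in $\Omega_e\setminus\partial W$. Since $\partial W$ is nowhere dense, there is a ball $O\subset\widetilde W\setminus\partial W$. By Proposition \ref{prop:compare} with $G=O$, the function $e^{-t\sqrt{\cL_1}}u_1-e^{-t\sqrt{\cL_2}}u_2$ vanishes on $O\times(0,\infty)$. It is harmonic on $\Omega_e\times(0,\infty)$, so it vanishes there. Letting $t\to0$ gives $u_2=f$ in $\Omega_e$, that is, $u_2=P_2f$.
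\end{Remark}

\section{Gauge invariance and disconnected exteriors}\label{sec:gauge}

If $\Omega_e$ is disconnected but each of its components meets both $W$ and $\widetilde W$, the proof of Theorem \ref{thm:main} still works, with Proposition \ref{prop:compare} applied on each component. Otherwise the conclusion can fail. The reason is the invariance under changes of variables discussed in \cite[Section 4]{GU}: a cavity can be rotated without affecting the outer measurements.

\begin{Proposition}
Let $n\geq2$, $\Omega=\{1<|x|<2\}$ and $W,\widetilde W\subset\{|x|>2\}$. There are admissible operators with smooth coefficients such that $\cC^{(1)}_{(W,\widetilde W)}=\cC^{(2)}_{(W,\widetilde W)}$ but $\cC^{(1)}_{\partial\Omega}\neq\cC^{(2)}_{\partial\Omega}$.
\end{Proposition}

\begin{proof}
Choose a smooth function $\theta$ with $\theta(r)=\pi$ for $r\leq5/4$ and $\theta(r)=0$ for $r\geq7/4$. Let $\Phi(x)$ be the rotation of $x$ through the angle $\theta(|x|)$ in the $(x_1,x_2)$ plane. The diffeomorphism $\Phi$ preserves Lebesgue measure and maps $\Omega$ onto itself. So $Ju=u\circ\Phi$ is unitary on $L^2$ and preserves $H^a$ and $\widetilde H^a(\Omega)$. Put
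\[
\cL_1=-\Delta,\qquad \cL_2=J\cL_1J^{-1}=-\nabla\cdot\big((D\Phi^\top D\Phi)^{-1}\nabla\big).
\]
Both operators are admissible, because $D\Phi$ is orthogonal in $\Omega_e$. We have $\cL_2^a=J\cL_1^aJ^{-1}$, and $Jf=f$ for $f\in\widetilde H^a(W)$. Hence $P_2f=JP_1f$ and $\cL_2^aP_2f=J\cL_1^aP_1f$. Since $\Phi$ is the identity for $|x|>2$, the exterior data agree.

The function $v=x_1\circ\Phi$ solves $\cL_2v=0$ in $\Omega$. It equals $x_1$ near $|x|=2$ and $-x_1$ near $|x|=1$. Suppose that a harmonic function $v'\in H^1(\Omega)$ had the same Cauchy data. Then $v'-x_1$, extended by zero to $|x|\geq2$, would be harmonic in $\{|x|>1\}$ and therefore zero. This contradicts $v'=-x_1$ on $|x|=1$.
\end{proof}

\end{document}
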